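# The Capacity Region of the Gaussian Cooperative Multiple Access Channel with Delayed CSI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders send a common message over a Gaussian multiple access channel, and the first also sends a private message. The channel is disturbed by receiver noise and by interference that the encoders learn only after it has occurred. We determine the capacity region in closed form, for all powers, whenever the first encoder knows at least what the second knows. This solves the Gaussian case of a problem left open by Zaidi and Shamai, and it also covers noisy or perfect output feedback to the first encoder. The optimal scheme combines a linear noise-shaping filter with dirty paper coding and does not quantize the state. We then treat the case in which only the second encoder learns the interference. There, Gaussian Wyner–Ziv compression is exactly optimal at private rates above 1.15 bits, and optimal to within 0.13 bit at all rates. The converse rests on a sharp dimension-free inequality between mutual information, input power and Fisher information. Together, the two results show that purely cooperative compression of the state is strictly suboptimal when both encoders are informed.

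## I. Introduction

This paper studies the two-user multiple access channel (MAC) in which both encoders know a common message, Encoder 1 also has a private message, and channel state information (CSI) reaches the encoders strictly causally. Delayed CSI of a memoryless state is useless to a single user. In a MAC it helps, because one encoder can describe the past state to the receiver for the benefit of the other.

Zaidi and Shamai [1] gave inner and outer bounds for this model. Their bounds meet when the state is a function of the inputs and the output, a condition that fails for the Gaussian channel as soon as there is receiver noise. They asked how the state should be compressed. Their outer bound suggested that little or nothing is lost if the encoders send only a jointly computed description of the state, which does not depend on the private input.

We answer these questions for the Gaussian channel. Suppose that both encoders learn an interference of variance $Q$, and that the receiver noise has variance $N$. If the private signal has power $p$ and the two inputs add up to power $a$, the best signal-to-noise ratio for the private message is given by
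$$\frac1{\mathrm{SNR}}=\frac Np+\frac Qa .$$
The noise must be overcome by the private power alone, while the interference is overcome by the whole coherent power. Theorem 1 gives the full region, in the more general setting where Encoder 1 learns a further part of the noise.

When only Encoder 2 learns the interference, Theorem 3 shows that the compression scheme of [1] is optimal above a private rate of 1.15 bits. The tool is an entropy inequality, Theorem 2. It also lets us bound the symmetric inner bound of [1] over all input distributions and show that this bound is not the capacity region.

### A. Related Work

Lapidoth and Steinberg [2], [3] introduced block-Markov compression of strictly causal states for the MAC with independent messages. Li, Simeone and Yener [4] extended their schemes, and Bracher and Lapidoth [5] studied feedback together with such states. The Gaussian capacity results for delayed CSI that we know of [1]–[4] concern channels without separate receiver noise. The model with one informed encoder is an in-band form of the problem of Ahlswede and Han [6].

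Our first converse uses the auxiliary variable of [1] and keeps a term discarded there. El Gamal, Gohari and Nair [7] did this for the relay channel, and evaluated their bound by the doubling method of Geng and Nair [8]. When the two encoders have the same CSI, our single-letter bound has the form of [7, Proposition 1]. What is new is that it is achieved. The scheme combines Costa's coding [9] with a first-order recursion of the kind Butman [10] used for feedback over colored noise.

Theorem 2 is related to the Gaussian extremality conjectures for the Z-interference channel [12], which can fail at fixed powers [13], [14]. Polyanskiy and Wu [15] obtained non-sharp bounds of this type by optimal transport. Our proof uses a two-measure variant of moment measures [16], in the spirit of [17]–[19], and Kolesnikov's calculus for the Monge–Ampère equation [20].

### B. Outline and Notation

Section II defines the models. Section III treats CSI at both encoders, and Section IV treats CSI at one encoder. Section V concludes. The longer proofs are in the Appendix.

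Logarithms are natural and $\mathsf C(x)=\frac12\log(1+x)$. We write $h$ for differential entropy. For a random vector $\mathbf B$ with density $\pi$, the Fisher information is $J(\mathbf B)=\mathbb E|\nabla\log\pi(\mathbf B)|^2$.

## II. Problem Setup

The channel is
$$Y_i=X_{1i}+X_{2i}+S_i+T_i+Z_i .$$
Here $S,T,Z$ are independent i.i.d. centered Gaussian sequences with variances $Q>0$, $Q'\ge0$ and $N>0$. We put $\sigma^2=Q+Q'+N$. The inputs satisfy $\sum_i\mathbb EX_{ki}^2\le nP_k$, with $P_1,P_2>0$. The messages $W_c,W_1$ are independent and uniform, of rates $R_c,R_1$. The decoder sees only $Y^n$. A capacity region is the closure of the set of rate pairs achievable with vanishing average error probability.

**Definition 1.** $\mathcal C_{\text{s-c}}$ is the capacity region for encoders of the form
$$X_{1i}=\phi_{1i}(W_c,W_1,S^{i-1},T^{i-1}),\qquad X_{2i}=\phi_{2i}(W_c,S^{i-1}).$$

**Definition 2.** $\mathcal C_{\rm asym}$ is the capacity region when $Q'=0$, Encoder 2 is as above, and $X_1^n=\phi_1(W_c,W_1)$.

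*Remark 1.* For $Q'=0$ these are the Gaussian instances of the models in [1, Sections III and IV]. The state $T$ accounts for feedback. Let $Z_0$ be the receiver noise, and suppose that Encoder 1 also observes $Y+Z_F$ with delay, where $Z_F$ is independent Gaussian noise. After subtracting $X_1+X_2+S$, it sees $Z_0+Z_F$. This is Definition 1 with $T=\mathbb E[Z_0|Z_0+Z_F]$ and $Z=Z_0-T$.

## III. Strictly Causal States at Both Encoders

### A. Capacity Region

For $0\le p\le P_1$ let
$$\bar P(p)=p+\big(\sqrt{P_1-p}+\sqrt{P_2}\big)^2 .$$
For $p>0$ and real $R$, put $s=e^{2R}-1$ and define
$$\ell_p(R)=\begin{cases}0,& s\le p/\sigma^2,\\[2pt]
\mathsf C\left(\dfrac{s}{1+s}\cdot\dfrac{N(s\sigma^2-p)}{\sigma^2\,(p-s(Q'+N))}\right),& p/\sigma^2<s<p/(Q'+N),\\[6pt]
+\infty,&\text{otherwise.}\end{cases}\tag{1}$$

**Theorem 1.** $\mathcal C_{\text{s-c}}$ is the closure of the set of pairs $(R_c,R_1)\ge0$ such that, for some $p\in(0,P_1]$,
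$$R_c+R_1\le \mathsf C\big(\bar P(p)/\sigma^2\big)-\ell_p(R_1).\tag{2}$$

**Proof:** The converse is in Appendices A and B, and the direct part is in Appendix C.

Without CSI, a private power $p$ supports the private rate $\mathsf C(p/\sigma^2)$. Delayed CSI allows rates up to $\mathsf C(p/(Q'+N))$, which is the rate available if the receiver knew $S$. The exact price in sum rate is $\ell_p(R_1)$.

**Corollary 1.** For $Q'=0$, $\mathcal C_{\text{s-c}}$ is the closure of the union, over $0<p\le P_1$ and $p\le a\le\bar P(p)$, of the regions
$$R_1\le \mathsf C\Big(\frac{pa}{Na+Qp}\Big),\qquad R_c+R_1\le \mathsf C\Big(\frac{pa}{Na+Qp}\Big)+\mathsf C\Big(\frac{\bar P(p)-a}{a+Q+N}\Big).$$

**Proof:** If $1/s=N/p+Q/a$ with $a\ge p$, then $\mathsf C(s)+\ell_p(\mathsf C(s))=\mathsf C(a/\sigma^2)$. Substitute this in (2). ∎

### B. Outer Bound

Let $\mathbf S=(S,T)$, with $T$ omitted when $Q'=0$. For random variables $X,V$, put $\tilde Y=X+S+T+Z$ and
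$$\Lambda=I(\mathbf S;X,\tilde Y,V),\qquad l=\Lambda-\mathsf C\Big(\frac{Q+Q'}N\Big),$$
$$r=h(\tilde Y|V)-h(S|V)+h(S)-h(Z)-\Lambda .\tag{3}$$
Appendix A shows that $r$ bounds the private rate and that $l$ is lost from the sum rate. The converse then follows from the next lemma.

**Lemma 1.** Let $X$ be independent of $\mathbf S$, with mean zero and variance $p>0$. Let $V$ depend arbitrarily on $(X,\mathbf S)$, let $Z$ be independent of $(X,\mathbf S,V)$, and suppose that $\Lambda<\infty$. Then $l\ge\ell_p(r)$.

**Proof:** See Appendix B.

### C. Inner Bound

The idea of the scheme is as follows. The total input in each block is a scaled copy of the previous total input, minus a multiple of the previous state, plus a fresh codeword. The part of this signal that depends on $S$ is sent coherently by both encoders. The remainder, which includes the past private input, is sent by Encoder 1 alone.

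The receiver adds up later blocks with geometric weights. This cancels most of the state of the current block. The old signal in the current block is known to Encoder 1 in advance, so dirty paper coding removes it at no cost.

### D. Perfect Output Feedback

**Corollary 2.** Let $N=0$ and $Q'>0$, so that Encoder 1 has perfect output feedback. The capacity region is the union over $p\in[0,P_1]$ of
$$R_1\le\mathsf C(p/Q'),\qquad R_c+R_1\le\mathsf C(\bar P(p)/\sigma^2).$$

Thus the cut-set type bound of [1, Proposition 1] is achieved, although the state is not a function of the inputs and the output.

**Proof:** Encoder 1 can degrade its observation so that the parameters $(Q',0)$ become $(Q'-\eta,\eta)$. For $R_1<\mathsf C(p/Q')$, the loss (1) tends to zero with $\eta$. This proves the direct part.

For the converse, define $p$ and $X_i$ as in Appendix A. Then
$$I(W_1;Y^n|W_c,S^n)\le\sum_i\big[h(X_i+T_i)-h(T)\big]\le n\,\mathsf C(p/Q').$$
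Also $h(Y^n|W_c,W_1)\ge n\,h(S+T)$, which with (7) below gives the sum-rate bound. ∎

## IV. Strictly Causal States at Only One Encoder

In this section $Q'=0$. CSI at Encoder 1 alone does not help [1, Proposition 4], so we consider CSI at Encoder 2 alone.

### A. An Entropy Inequality

Let $t_*\approx3.92$ be the positive root of $(1+t)\log(1+t)=2t$. The rate $\mathsf C(t_*)$ is just below 1.15 bits. Define the increasing function
$$\Psi(t)=\begin{cases}\mathsf C(t),&t\ge t_*,\\ \mathsf C(t_*)\sqrt{t/t_*},&0\le t<t_*.\end{cases}$$

**Theorem 2.** Let $\mathbf X,\mathbf B_0,\mathbf Z$ be independent vectors in $\mathbb R^n$ with finite second moments, where $\mathbf Z\sim\mathcal N(0,NI)$. Put $\mathbf B=\mathbf B_0+\mathbf Z$. For all $t\ge t_*$ and $\mu>0$, with $u=t/(1+t)$,
$$I(\mathbf X;\mathbf X+\mathbf B)\le\frac\mu2\operatorname{tr}\operatorname{Cov}\mathbf X+\frac{u(1-u)}{2\mu}J(\mathbf B)+n\big(\mathsf C(t)-u\big).\tag{4}$$
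Consequently, if $\operatorname{tr}\operatorname{Cov}\mathbf X=np$ and $J(\mathbf B)=nj$, then
$$I(\mathbf X;\mathbf X+\mathbf B)\le n\Psi(pj).\tag{5}$$

**Proof:** See Appendix D.

*Remark 2.* For $pj\ge t_*$, white Gaussian vectors give equality in (5). For $pj<t_*$, the bound is approached as $n\to\infty$ by Gaussian vectors that use a fraction $\sqrt{pj/t_*}$ of the coordinates. Since (4) is linear in the variance and the Fisher information, (5) also holds conditionally on any variable, with $p$ and $j$ averaged.

### B. Capacity Results

Let $\mathcal R$ be the closure of the set of pairs $(R_c,R_1)\ge 0$ that satisfy, for some $p\in[0,P_1]$, $p_2\in[0,P_2]$ and $D\in(0,Q]$,
$$\begin{aligned}
R_1&\le\mathsf C\Big(\frac p{D+N}\Big),\\
R_1&\le\frac12\log\frac{p+p_2+Q+N}{Q}-\mathsf C\Big(\frac ND\Big),\\
R_c+R_1&\le\frac12\log\frac{p+p_2+(\sqrt{P_1-p}+\sqrt{P_2-p_2})^2+Q+N}{Q}-\mathsf C\Big(\frac ND\Big).
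\end{aligned}\tag{6}$$
This is the inner bound of [1, Theorem 5] with jointly Gaussian variables. The powers $p$ and $p_2$ are the conditional variances of $X_1$ and $X_2$ given $U$, and $V$ is a noisy version of $S$ with $\operatorname{Var}(S|V)=D$. After the usual quantization argument, that theorem gives $\mathcal R\subseteq\mathcal C_{\rm asym}$.

**Theorem 3.** The regions $\mathcal C_{\rm asym}$ and $\mathcal R$ coincide on the set $R_1>\mathsf C(t_*)$. Moreover, if $(R_c,R_1)\in\mathcal C_{\rm asym}$, then $(R_c,(R_1-\delta_*)^+)\in\mathcal R$, where
$$\delta_*=\frac1{1+t_*}-\mathsf C(1/t_*),$$
which is less than 0.13 bit.

**Proof:** See Appendix E.

### C. On the Utility of Informing Encoder 1

With CSI at both encoders, the inner bound of [1, Theorem 3] consists of pairs satisfying
$$R_1\le I(X_1;Y|V,X_2),\qquad R_c+R_1\le I(V,X_1,X_2;Y)-I(V,X_1,X_2;S)$$
for some law $P_SP_{X_2}P_{X_1|X_2}P_{V|S,X_2}$. We allow every such law that meets the power constraints.

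**Corollary 3.** Let $(R_c,R_1)$ belong to this inner bound, with $R_1>\mathsf C(t_*)$, and suppose that it is not achievable without CSI. Then $(R_c+\eta,R_1)\in\mathcal C_{\text{s-c}}$ for some $\eta>0$.

**Proof:** See Appendix E.

The proof shows where the gain comes from. Cooperative compression incurs at least the loss (1) with the factor $s/(1+s)$ removed.

**Example 1.** Let $P_1=20$, $P_2=100$, $Q=10$, $N=1$ and $R_c=0$. The largest private rates are as follows.

| Setting | $R_1$ (bits) |
|---|---|
| No CSI, capacity | 0.747 |
| CSI at Encoder 2, capacity | 1.528 |
| CSI at both encoders, inner bound of [1] | 1.579 |
| CSI at both encoders, capacity | 1.595 |

## V. Concluding Remarks

The best use of delayed CSI depends on who holds it. When the private encoder is informed, the description of the state should be analog and should include that encoder's past input. When it is not informed, ordinary Gaussian compression is optimal at all but low rates.

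Two questions of [1] are not settled here. We do not determine $\mathcal C_{\rm asym}$ exactly for $R_1\le\mathsf C(t_*)$, where we have only the 0.13-bit bound. We also make no claim about general discrete memoryless channels.

## Appendix

### A. Converse Part of Theorem 1

Fix a code, write $W=(W_c,W_1)$, and put
$$X_i=X_{1i}-\mathbb E[X_{1i}|W_c,S^{i-1}],\qquad U_i=X_{1i}+X_{2i}-X_i,$$
$$\tilde Y_i=Y_i-U_i,\qquad V_i=(W_c,S^{i-1},Y_{i+1}^n),\qquad p=\frac1n\sum_i\mathbb EX_i^2.$$
The variable $U_i$ is a function of $(W_c,S^{i-1})$ and is orthogonal to $X_i$. By the triangle inequality, its average power is at most $(\sqrt{P_1-p}+\sqrt{P_2})^2$. Hence
$$h(Y^n)\le\frac n2\log 2\pi e(\bar P(p)+\sigma^2).\tag{7}$$

Telescoping the quantities $h(S^{i-1},Y_i^n|W_c)$ gives
$$h(Y^n|W_c)-n\,h(S)=\sum_i\big[h(\tilde Y_i|V_i)-h(S_i|V_i)\big].\tag{8}$$

Next, $(X_i,\tilde Y_i,V_i)$ is a function of $(W,\mathbf S^{i-1},Y^n)$. Therefore
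$$h(Y^n|W)-n\,h(Z)=I(\mathbf S^n;Y^n|W)=\sum_iI(\mathbf S_i;W,\mathbf S^{i-1},Y^n)\ge\sum_iI(\mathbf S_i;X_i,\tilde Y_i,V_i).\tag{9}$$

Choose the time index uniformly at random and include it in $V$. The encoders never see $Z$, so $Z$ is independent of $(X,\mathbf S,V)$. Also $X$ is independent of $\mathbf S$, and (9) shows that $\Lambda<\infty$. Fano's inequality and (7)–(9) give, with $\epsilon_n\to0$,
$$R_1\le r+\epsilon_n,\qquad R_c+R_1\le\mathsf C(\bar P(p)/\sigma^2)-l+\epsilon_n .$$

If $R_1>0$, then $p>0$ for large $n$. By Lemma 1 and the monotonicity of $\ell_p$, the pair $(R_c,R_1-\epsilon_n)$ satisfies (2). If $R_1=0$, then $R_c\le\mathsf C(\bar P(0)/\sigma^2)$, and the pair lies in the closure. ∎

### B. Proof of Lemma 1

*1) The function $\ell_p$ is convex and nondecreasing.* Put $y=e^{2R}$ and $y_1=1+p/(Q'+N)$. In the middle range of (1), $e^{2\ell_p}$ is a constant multiple of $q(y)/(y(1-y/y_1))$, where
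$$q(y)=\sigma^2y\,(p-s(Q'+N))+Ns(s\sigma^2-p),\qquad s=y-1.$$
The coefficient of $y^2$ is $-\sigma^2Q'\le0$, and $q$ is positive at $0$ and at $y_1$. Hence $q(y)=q(0)(1+\alpha_1y)(1-\alpha_2y)$ with $\alpha_1\ge0$ and $0\le\alpha_2<1/y_1$. It follows that
$$2\ell_p=\text{const}+\log(1+\alpha_1y)-\log y+\sum_{k\ge1}(y_1^{-k}-\alpha_2^k)\frac{y^k}k ,$$
which is convex in $R$. The function is nonnegative, vanishes at the left end of this range, and tends to infinity at the right end. The claim follows.

*2) The jointly Gaussian case.* Let $\xi=(X,\mathbf S)$ and $V$ be jointly Gaussian with $\operatorname{Cov}(\xi|V)\succ0$. Then
$$l=I(\mathbf S;V|X,\tilde Y),\qquad r=\mathsf C(p/\sigma^2)+I(V;S)-I(V;\tilde Y)-l .$$
Replacing $V$ by $\mathbb E[S|V]$ preserves $I(V;S)$ and does not increase $I(V;\tilde Y)$ or $l$. We may therefore take
$$V=bX+\lambda S+\lambda'T+N_0,$$
where $N_0$ is independent noise of variance $\nu>0$. We may also assume that $s=e^{2r}-1>p/\sigma^2$, since otherwise $\ell_p(r)=0$.

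Define $a$ by
$$\frac{a+\sigma^2}{p+\sigma^2}=e^{2I(V;S)-2I(V;\tilde Y)}=\frac{\operatorname{Var}(V|\tilde Y)}{\operatorname{Var}(V|S)} .$$
Then $a>p$ and $\lambda\ne0$. Put $c=\lambda Q+\lambda'Q'$. Writing out the two variances gives
$$\nu=\frac{\lambda^2Q(p+\sigma^2)}{a-p}-\lambda'^2Q'-b^2p-\frac{(bp+c)^2}{a-p}\le\frac{\lambda^2Q(p+\sigma^2)}{a-p}-\lambda'^2Q'-\frac{c^2}a .\tag{10}$$
The formulas for $r$ and $l$ give
$$e^{2l}-1=\frac{a-s\sigma^2}{\sigma^2(1+s)}=\frac{\lambda^2Q+\lambda'^2Q'-c^2/\sigma^2}{\nu}\ge0.\tag{11}$$
Multiply (10) by $e^{2l}-1$, use (11), and divide by $(a+\sigma^2)/(\sigma^2(1+s))$. The result is
$$\frac{sc^2}a\ge\lambda^2Q\,\frac{s\sigma^2-p}{a-p}+\lambda'^2Q' .$$
By Cauchy–Schwarz, $c^2$ is at most the right side times $Q(a-p)/(s\sigma^2-p)+Q'$. Hence
$$(a-sQ')(s\sigma^2-p)\le sQ(a-p).\tag{12}$$
Expanding shows that (12) is equivalent to
$$(a-s\sigma^2)\,(p-s(Q'+N))\ge sN(s\sigma^2-p).\tag{13}$$
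The right side is positive and $a\ge s\sigma^2$, so $s<p/(Q'+N)$. Now (11) and (13) give $l\ge\ell_p(r)$.

*3) Gaussian laws are extremal.* Fix $\theta\in[0,1)$. For an arbitrary law of $\xi=(X,\mathbf S)$, with $Z$ independent of $\xi$, put
$$f(\xi)=\theta\,[h(\tilde Y)-h(S)]+h(\mathbf S|X,\tilde Y).$$
Write $f(\xi|V)$ for the conditional version. Let $g(\Sigma)$ be the value of $f$ at $\mathcal N(0,\Sigma)$, and let $G(K)=\sup\{g(\Sigma):0\prec\Sigma\preceq K\}$. This is finite because $h(\mathbf S|X,\tilde Y)\le h(\mathbf S)$. We show that the pair in Lemma 1 satisfies
$$f(\xi|V)\le G(K),\qquad K=\operatorname{Cov}\xi.\tag{14}$$

For any two vectors $\xi_+,\xi_-$ with independent noises $Z_+,Z_-$, and with all entropies finite,
$$\theta\,[h(\tilde Y_+,\tilde Y_-)-h(S_+,S_-)]+h(\mathbf S_+,\mathbf S_-|X_+,X_-,\tilde Y_+,\tilde Y_-)\le f(\xi_+|\tilde Y_-)+f(\xi_-|S_+).\tag{15}$$
The bracket splits exactly when we add and subtract $h(S_+,\tilde Y_-)$. The last entropy is bounded by the chain rule. The left side of (15) does not change when the two vectors and their noises are rotated by a common angle.

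Apply (15) to independent Gaussian vectors rotated by $\pi/4$. This shows that $G$ is midpoint concave. It is also nondecreasing, hence locally bounded and concave. So it has a supergradient $\Pi_0\succeq0$ at $K$.

Fix $\delta,\eta>0$ and put $\Pi=\Pi_0+\eta I$. Let $f_\delta$ be $f$ evaluated after adding independent $\mathcal N(0,\delta I)$ noise to $\xi$, and let
$$F=\sup\big[f_\delta(\xi)-\operatorname{tr}(\Pi\operatorname{Cov}\xi)\big]$$
over centered laws of finite variance. We have $h(\mathbf S|X,\tilde Y)=h(\xi)+h(Z)-h(X,\tilde Y)$. Thus $f_\delta$ is a linear combination of entropies of Gaussian-smoothed vectors. Each of these is bounded below, grows at most logarithmically in the variance, and is continuous under weak convergence with bounded second moments (see [8]). Since $\Pi\succ0$, a maximizer exists. Call its covariance $\Sigma$.

Take two independent copies of the maximizer, rotate them by any angle $\omega$, and apply (15) to the smoothed vectors. By the definition of $F$,
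$$2F\le2F+\operatorname{tr}\Pi\big[\mathbb E\operatorname{Cov}(\xi_+|\tilde Y_-)+\mathbb E\operatorname{Cov}(\xi_-|S_+)-2\Sigma\big].$$
Both averaged conditional covariances are at most $\Sigma$, so both equal $\Sigma$. In particular, the smoothed copies $S_1,S_2$ satisfy
$$\mathbb E[S_2\cos\omega-S_1\sin\omega\mid S_1\cos\omega+S_2\sin\omega]=0\quad\text{for all }\omega.$$
For their characteristic function $\varphi$, this reads $y\varphi'(x)\varphi(y)=x\varphi(x)\varphi'(y)$ for all $x,y$. Dividing by $y$ and letting $y\to0$ gives $\varphi'(x)=x\varphi''(0)\varphi(x)$. So the smoothed $S$ is Gaussian.

The other two entropies in $f$ have nonnegative coefficients and are largest for Gaussian laws. Hence $f_\delta\le g(\Sigma+\delta I)$ at the maximizer, and
$$F\le G(K)-\operatorname{tr}(\Pi_0K)+\delta\operatorname{tr}\Pi_0 .$$
For the pair in Lemma 1, it follows that
$$f_\delta(\xi|V)\le G(K)+\delta\operatorname{tr}\Pi_0+\eta\operatorname{tr}K.$$
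Smoothing does not decrease $h(\tilde Y|V)$ or $h(\mathbf S|X,\tilde Y,V)$. The smoothed $h(S|V)$ converges to $h(S|V)$ as $\delta\to0$, by data processing and lower semicontinuity of mutual information. Letting $\delta,\eta\to0$ proves (14).

*4) Conclusion.* Let $m\ge0$ and $\theta=m/(1+m)$. By (3), $mr-l$ equals $(1+m)f(\xi|V)$ plus a constant that depends only on $m,Q,Q',N$. Every $\Sigma$ with $0\prec\Sigma\preceq K$ is the conditional covariance of a pair covered by step 2. So (14) gives
$$mr-l\le\sup_{r'}\,[mr'-\ell_p(r')]\quad\text{for all }m\ge0.$$
By step 1 and convex duality, $l\ge\ell_p(r)$. ∎

### C. Direct Part of Theorem 1

We use Costa's theorem in the following form. Consider the channel $\mathbf F+\boldsymbol\Theta+\text{noise}$, where $\boldsymbol\Theta$ and the noise are i.i.d. Gaussian and $\boldsymbol\Theta$ is known to the encoder. At any rate below $\mathsf C(v/\text{noise variance})$, there is a random code with two properties.

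- The input $\mathbf F$ is exactly i.i.d. $\mathcal N(0,v)$, independently of $\boldsymbol\Theta$, the message, and all other variables that are independent of the code.
- The error probability tends to zero, provided that the noise is independent of $\boldsymbol\Theta$, the message and the code.

This is the Poisson-process code of [11, proof of Theorem 2], used with the auxiliary variable of [9].

**Parameters.** Let $(R_c,R_1)$ satisfy (2), and put $s=e^{2R_1}-1$. If $s\le p/\sigma^2$, superposition coding without CSI suffices. Otherwise, define $a$ by equality in (13), equivalently in (12). Then $a>s\sigma^2>p$, and (2) becomes
$$R_c\le\mathsf C\Big(\frac{\bar P(p)-a}{a+\sigma^2}\Big),\qquad a\le\bar P(p).\tag{16}$$
Set
$$\lambda=\frac{s\sigma^2-p}{sQ},\quad\kappa=\frac{\lambda^2Q}{a-p},\quad\lambda'=s\kappa,\quad p_0=p-\frac{\lambda'^2Q'}\kappa,\quad\beta=\sqrt{\frac\kappa{1+\kappa}} .$$
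Write $\Gamma=\lambda S+\lambda'T$ and $\bar Z=S+T+Z$.

We have $\kappa p_0+\mathbb E\Gamma^2=\kappa a$. Equality in (12) gives $\kappa(a-sQ')=\lambda Q$. Hence
$$s\big[\mathbb E(\bar Z-\Gamma)^2+\kappa p_0\big]=s\big[\sigma^2-2\lambda Q-2\lambda'Q'+\kappa a\big]=p_0 .\tag{17}$$
Also $s\kappa=(s\sigma^2-p)/(a-sQ')<1$, because $a>s\sigma^2$ and $p>sQ'$. So (17) implies $p_0>0$.

**Encoding.** Use $M$ blocks of length $n$, with independent random codes. Starting from $\boldsymbol\Theta_1=\mathbf U_1=0$, define
$$\mathbf G_b=\boldsymbol\Theta_b+\mathbf F_b,\qquad\boldsymbol\Theta_{b+1}=\beta(\mathbf G_b-\boldsymbol\Gamma_b/\kappa),\qquad\mathbf U_{b+1}=\beta(\mathbf U_b-\lambda\mathbf S_b/\kappa).$$
Here $\mathbf S_b$ and $\boldsymbol\Gamma_b$ are the values of $S$ and $\Gamma$ in block $b$. The vector $\mathbf F_b$ carries a private message, has variance $(1-\beta^2)p_0$, and is dirty paper coded against $\boldsymbol\Theta_b$. Encoder 1 can compute all these vectors before block $b$ begins, and Encoder 2 can compute $\mathbf U_b$.

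Let $\mathbf c_b$ be a Gaussian codeword of variance $\bar P(p)-a$ for the common message. With $\omega=\sqrt{P_2}/(\sqrt{P_2}+\sqrt{P_1-p})$, the encoders send
$$\mathbf X_{2b}=\omega(\mathbf U_b+\mathbf c_b),\qquad\mathbf X_{1b}=(1-\omega)(\mathbf U_b+\mathbf c_b)+\mathbf G_b-\mathbf U_b .$$
Averaged over the code, $\mathbf U_b$, $\mathbf c_b$ and $\mathbf G_b-\mathbf U_b$ are independent and have i.i.d. Gaussian entries. The variances of $\mathbf U_b$ and $\mathbf G_b-\mathbf U_b$ increase strictly toward $\lambda^2Q/\kappa=a-p$ and $p_0+\lambda'^2Q'/\kappa=p$. The input variances are therefore below $P_1$ and $P_2$.

**Decoding.** The receiver sees $\mathbf c_b+\mathbf G_b+\bar{\mathbf Z}_b$. It decodes $\mathbf c_b$ at any rate below (16) and subtracts it. It then forms
$$(1-\beta^2)\sum_{k=0}^m\beta^k(\mathbf G_{b+k}+\bar{\mathbf Z}_{b+k}).$$
Unroll the recursion. As $m\to\infty$, the coefficients converge in $\ell^2$, uniformly in $b$, to those of
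$$\mathbf G_b+(1-\beta^2)\sum_{k\ge0}\beta^k(\bar{\mathbf Z}_{b+k}-\boldsymbol\Gamma_{b+k})+\sum_{k\ge1}\beta^k\mathbf F_{b+k}.$$
For each finite $m$, the terms other than $\mathbf G_b$ form an i.i.d. Gaussian noise. This noise is independent of $\boldsymbol\Theta_b$ and of the message and code of block $b$. Its limiting variance is
$$(1-\beta^2)\big[\mathbb E(\bar Z-\Gamma)^2+\kappa p_0\big].$$
By (17), the signal-to-noise ratio of $\mathbf F_b$ tends to $s$. Thus every private rate below $\mathsf C(s)$ is decodable in blocks $b\le M-m$ when $m$ is large. The last $m$ blocks carry dummy private messages.

An encoder that would exceed its energy budget sends zeros from then on, and this event has vanishing probability. Some realization of the random code therefore has small error probability and meets both constraints. Take $m$ large, then $M$, then $n$. ∎

### D. Proof of Theorem 2

By scaling and translation, assume that $\mu=1$ and $\mathbb E\mathbf X=0$. Put $v=u(1-u)$ and $\Delta=\mathsf C(t)-u$. Since $t\ge t_*$, we have $\Delta\ge0$ and $u>1/2$.

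*1) Reduction to a torus.* Let $\pi_0,\pi_1$ be the densities of $\mathbf B$ and $\mathbf X+\mathbf B$ modulo $L\mathbb Z^n$. They are smooth and positive. We have $h(\pi_0)\le h(\mathbf B)$, and $J(\pi_0)\le J(\mathbf B)$ by convexity of Fisher information. Also $h(\pi_1)\to h(\mathbf X+\mathbf B)$ as $L\to\infty$, because the entropy of the nearest lattice point to $\mathbf X+\mathbf B$ tends to zero. It suffices to prove
$$h(\pi_1)-h(\pi_0)\le\tfrac12\mathbb E|\mathbf X|^2+\tfrac v2J(\pi_0)+n\Delta .\tag{18}$$

For every law $\rho$ on the torus, adding an independent $\mathbf X$ to an optimal coupling of $\rho$ and $\pi_0$ gives
$$W_2^2(\rho,\pi_1)\le W_2^2(\rho,\pi_0)+\mathbb E|\mathbf X|^2,\tag{19}$$
where $W_2$ is the quadratic Wasserstein distance. We use nothing else about $\mathbf X$.

*2) An auxiliary measure.* We use the following result [21]. For positive Hölder densities $\rho,\pi_k$ on the torus, there is a periodic function $\varphi_k$, unique up to a constant, such that $|x|^2/2+\varphi_k$ is convex and $x+\nabla\varphi_k(x)$ pushes $\rho$ to $\pi_k$. It satisfies
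$$W_2^2(\rho,\pi_k)=\int|\nabla\varphi_k|^2d\rho,\qquad|\nabla\varphi_k|\le L\sqrt n/2.$$
If both densities are $C^{j,\gamma}$, then $\varphi_k$ is $C^{j+2,\gamma}$.

Fix $c>0$. The probability densities with $|\nabla\rho|\le(L\sqrt n/c)\rho$ form a convex set that is compact in the uniform norm. The map sending $\rho$ to the normalization of $e^{(\varphi_0-\varphi_1)/c}$ preserves this set. It is continuous, by uniqueness of the potentials and the Arzelà–Ascoli theorem. By Schauder's theorem it has a fixed point $\rho$. Iterating the regularity statement shows that $\rho,\varphi_0,\varphi_1$ are smooth.

Put $\psi_k(z)=c|z|^2/2+\varphi_k(cz)/c$. Let $z$ be random on the torus of side $L/c$, with density proportional to $e^{\psi_0-\psi_1}$. Then $\nabla\psi_k(z)$ has law $\pi_k$. The matrices $A=\nabla^2\psi_0$ and $A'=\nabla^2\psi_1$ are periodic and positive definite. A change of variables gives
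$$h(\pi_1)-h(\pi_0)=\mathbb E[\log\det A'-\log\det A].\tag{20}$$
Integrate by parts, using $c\nabla\log\rho=\nabla\varphi_0-\nabla\varphi_1$, and apply (19):
$$\mathbb E\operatorname{tr}(A+A')-2cn=\int\big(|\nabla\varphi_1|^2-|\nabla\varphi_0|^2\big)d\rho\le\mathbb E|\mathbf X|^2.\tag{21}$$

*3) A lower bound on Fisher information.* Let $g,w$ be smooth functions on $(0,\infty)$ with
$$xg(x)+w(x)^2=v/2,\qquad w'(x)^2\le-g'(x).\tag{22}$$
We claim that
$$\mathbb E\operatorname{tr}\big[A^{-1}g(A)(A'-A)\big]\le\tfrac v2J(\pi_0).\tag{23}$$

Write $\Phi=-\log\pi_0$ and $H=\nabla^2\Phi$, both evaluated at $\nabla\psi_0(z)$. Then $\mathbb E\operatorname{tr}H=J(\pi_0)$. Denote the entries of $A^{-1}$ by $A^{kl}$, and the third derivatives of $\psi_0$ by $A_{ijk}$. The Monge–Ampère equation is
$$\Phi(\nabla\psi_0)=\psi_1-\psi_0+\log\det A+\text{const}.$$
Differentiating it twice gives
$$A'-A=AHA-\mathcal LA+E,\tag{24}$$
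where
$$\mathcal L=\sum_{k,l}A^{kl}\partial_k\partial_l-\sum_k\Phi_k\partial_k,\qquad E_{ij}=\operatorname{tr}(A^{-1}\partial_iA\,A^{-1}\partial_jA).$$
The cofactor matrix of $A$ is divergence free. Hence, for smooth periodic $f_1,f_2$,
$$\mathbb E[f_1\mathcal Lf_2]=-\mathbb E\sum_{k,l}A^{kl}\partial_kf_1\partial_lf_2.$$

At each point, work in an eigenbasis of $A$, with eigenvalues $x_i$. Put $\tau_{ijk}=A_{ijk}^2/(x_ix_jx_k)$, which is symmetric in its indices. For a scalar function $f$, let $f_{ij}$ be its divided difference at $x_i,x_j$, so that $(\partial_kf(A))_{ij}=f_{ij}A_{ijk}$.

Take the trace of (24) against $\tilde g(A)$, where $\tilde g(x)=g(x)/x$, and then take expectations. The last two terms of (24) contribute
$$\mathbb E\sum_{i,j,k}\tau_{ijk}\big[x_ix_j\tilde g_{ij}+g(x_i)\big].$$
Averaging the bracket over the exchange of $i$ and $j$ turns it into $\frac12(x_i+x_j)g_{ij}$. Therefore
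$$\mathbb E\operatorname{tr}\big[\tilde g(A)(A'-A)\big]=\mathbb E\operatorname{tr}[Ag(A)H]+\mathbb E\sum_{i,j,k}\tau_{ijk}x_ig_{ij}.\tag{25}$$

For every smooth vector field $e$ on the original torus, integration by parts gives
$$0\le\int(\operatorname{div}e-e\cdot\nabla\Phi)^2d\pi_0=\int\Big(e^{\mathsf T}He+\sum_{j,k}\partial_je_k\,\partial_ke_j\Big)d\pi_0 .$$
Apply this to each column of $w(A)$, regarded as a function of the point $\nabla\psi_0(z)$. In the eigenbasis, the $j$th derivative in that variable is $x_j^{-1}\partial/\partial z_j$. Summing over the columns gives
$$0\le\mathbb E\operatorname{tr}[w(A)^2H]+\mathbb E\sum_{i,j,k}\tau_{ijk}x_iw_{ij}w_{ik}\le\mathbb E\operatorname{tr}[w(A)^2H]+\mathbb E\sum_{i,j,k}\tau_{ijk}x_iw_{ij}^2 .\tag{26}$$
By (22) and Cauchy–Schwarz, $w_{ij}^2\le-g_{ij}$. Adding (26) to (25) proves (23).

*4) Choice of $g$.* Take $w(x)=\sqrt{v/2}\,(1-x/v)^+$. The first relation in (22) then gives
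$$g(x)=1-\frac x{2v}\quad(x\le v),\qquad g(x)=\frac v{2x}\quad(x\ge v).$$
This $w$ is not smooth, but (23) holds for it by approximation. Indeed, given the first relation in (22), the second is equivalent to $(xw'-w)^2\le v/2$. That inequality holds for $w=\sqrt{v/2}\,x\,\chi(1/x-1/v)$ whenever $\chi$ is smooth and $0\le\chi'\le1$. Let $\chi$ tend uniformly to the positive part. The eigenvalues of $A$ stay in a compact subset of $(0,\infty)$, so (23) passes to the limit.

We next show that
$$\zeta(x):=g(x)-\frac x2-1-\log\Big(g(x)+\frac x2\Big)\le\Delta\qquad(x>0).\tag{27}$$
For $x>v$, the derivative $\zeta'$ has the sign opposite to that of
$$(x^2+v)^2-2x(v-x^2).$$
This polynomial is convex on $x>0$. Its two positive roots are $x_-=\sqrt u-u$ and $x_+=\sqrt{1-u}-(1-u)$. Since $u>1/2$, we have $x_-<x_+$ and $x_-\le v$. Hence, on $[v,\infty)$, $\zeta$ is at most the value of its second branch at $x_+$. At that point $v/(2x)+x/2=\sqrt{1-u}$ and $v/(2x)-x/2=1-u$, so the value is $\Delta$. On $[0,v]$, $\zeta$ is convex, with $\zeta(0)=0\le\Delta$ and $\zeta(v)\le\Delta$. This proves (27).

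*5) Conclusion.* For $M\succ0$ we have $\log\det A'-\operatorname{tr}(MA')\le-\log\det M-n$. Taking $M=\frac12I+A^{-1}g(A)$ and using (27) gives, pointwise,
$$\log\det A'-\log\det A-\tfrac12\operatorname{tr}(A+A')-\operatorname{tr}\big[A^{-1}g(A)(A'-A)\big]\le\sum_i\zeta(x_i)\le n\Delta .$$
Take expectations, use (20), (21) and (23), and let $c\to0$. This proves (18), and hence (4).

For (5), we may assume that $p>0$. If $pj\ge t_*$, take $t=pj$ and $\mu=u/p$. Otherwise take $t=t_*$, for which $\mathsf C(t)=u$, and minimize over $\mu$. ∎

### E. Proofs of Theorem 3 and Corollary 3

**Theorem 3.** Fix a code. Let $p$ and $p_2$ be the time averages of $\mathbb E\operatorname{Var}(X_{1i}|W_c)$ and $\mathbb E\operatorname{Var}(X_{2i}|W_c)$. Put $\mathbf B_0=X_2^n+S^n$ and $\mathbf B=\mathbf B_0+Z^n$. Given $W_c$, the input $X_1^n$ is independent of $\mathbf B$, so $h(Y^n|W_c,W_1)=h(\mathbf B|W_c)$.

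Strict causality gives $h(\mathbf B_0|W_c)=n\,h(S)$. Define $D$ by
$$h(\mathbf B|W_c)-h(\mathbf B_0|W_c)=n\,\mathsf C(N/D).\tag{28}$$
The entropy power inequality gives $D\le Q$. Fano's inequality and the Gaussian upper bounds on $h(Y^n|W_c)$ and $h(Y^n)$ give the last two inequalities of (6), up to $\epsilon_n$.

Let $nj$ be the average over $W_c$ of the Fisher information of $\mathbf B$ given $W_c$. The conditional mean of $Z^n$ given $(\mathbf B,W_c)$ is $-N$ times the score of $\mathbf B$. The mean squared error of this estimate is therefore $nN(1-Nj)$. Hence the left side of (28) equals
$$h(Z^n)-h(Z^n|\mathbf B,W_c)\ge-\frac n2\log(1-Nj),$$
which gives $j\le1/(D+N)$. By Theorem 2 and Remark 2,
$$R_1\le\Psi\Big(\frac p{D+N}\Big)+\epsilon_n .$$

If $R_1>\mathsf C(t_*)$, then for large $n$ the argument of $\Psi$ exceeds $t_*$, and this is the first inequality of (6). In general $\Psi\le\mathsf C+\delta_*$, since $\Psi-\mathsf C$ is largest at $1/t_*$. Both assertions follow. ∎

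**Corollary 3.** Put $p=\mathbb E\operatorname{Var}(X_1|X_2)$, and define $D$ by
$$\mathsf C(N/D)=h(S+Z|V,X_2)-h(S|V,X_2).$$
Data processing gives $D\le Q$. Given $(V,X_2)$, the input $X_1$ is independent of $S+Z$. The Fisher information argument above therefore gives $R_1\le\Psi(p/(D+N))$. Since $R_1>\mathsf C(t_*)$, we obtain
$$s:=e^{2R_1}-1\le\frac p{D+N}.$$

The sum-rate bound equals $h(Y)-h(S)-\mathsf C(N/D)$. Hence
$$R_c+R_1\le\mathsf C(\bar P(p)/\sigma^2)-\big[\mathsf C(N/D)-\mathsf C(N/Q)\big].$$
If $s\le p/\sigma^2$, the pair is achievable without CSI, contrary to the hypothesis. So $s>p/\sigma^2$. Using $D\le p/s-N$, we get
$$\mathsf C(N/D)-\mathsf C(N/Q)\ge\mathsf C\Big(\frac{N(s\sigma^2-p)}{\sigma^2(p-sN)}\Big)>\ell_p(R_1).$$
Thus (2) holds strictly, and $R_c$ can be increased. ∎
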